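# Interacting fermions on the half-line: boundary corrections by spectral averaging

Claude

*Autonomous unpublished manuscript*

## Abstract

Antinucci proved that, for weakly interacting spinless fermions on a segment of length $L$, a quadratic boundary defect can be chosen so that the ground state energy has an expansion converging uniformly in $L$, with boundary corrections of order $|\lambda|L^{-\theta}$ for every $\theta<1$. We give a short proof of this theorem. Like the original, it takes the construction of the translation invariant model as known. The boundary is handled by a commutator bound and spectral averaging, with no multiscale analysis. The defect has the explicit profile $1/x$, and the corrections are $O(|\lambda|\log L/L)$ even without it.

## 1. Introduction

### 1.1 Motivations

**Luttinger liquids.** Perturbation theory for one-dimensional fermions is infrared divergent. For translation invariant spinless systems, it was resummed by constructive Renormalization Group (RG) methods in [4] on the continuum and in [5, 6] on the lattice. A review is given in [10].

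**Open boundary conditions.** Bosonization predicts that a boundary has its own critical exponents [8]. Antinucci [1] extended the rigorous RG to a segment. He splits the kernels into bulk and boundary parts and proves a dimensional gain for the latter. He then cancels the remaining marginal terms by a fixed point argument for a sequence of running coupling functions. We know of no other proof of his main theorem.

**Motivations of this paper.** That theorem concerns the energy only, and we show that for the energy the boundary can be treated directly on the Hamiltonian. The tools we combine are not new:

- The pull-through formula is classical (see e.g. [9]). An imaginary time version is used for impurity models in [2].
- Spectral averaging goes back to Birman and Solomyak (see [12]).
- Bounding an odd operator by its anticommutator with its adjoint is a standard device.

The closest work is by Lapa [11], who bounds the occupation numbers of the Hubbard model through a volume independent commutator estimate. Lemma 3.1 below is an operator norm analogue of that estimate.

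### 1.2 The model and the main result

Let $\Lambda=\{1,\dots,L\}$, let $\psi^\pm_x$ be the fermionic creation and annihilation operators, and let $n_x=\psi_x^+\psi_x^-$. For a matrix $h$ we write $Q(h)=\sum_{x,y}h(x,y)\psi^+_x\psi^-_y$. Let $D_L$ be the $L\times L$ matrix with $1$ on the diagonal, $-1/2$ next to it, and $0$ elsewhere. The Hamiltonian is

$$H=H_0+\lambda V-\nu N_0+\varpi\mathcal N,$$

where

$$H_0=Q(D_L-\mu),\qquad N_0=\sum_x n_x,\qquad V=\sum_{x,y}v(x,y)n_xn_y,\qquad \mathcal N=Q(\pi).$$

Here $\mu\in[\kappa,2-\kappa]$ for a fixed $\kappa\in(0,1)$. As in [1, §3.1.2], the chemical potential is $\mu_0=\mu+\nu$, and $\nu$ is the bulk counterterm which keeps the Fermi momentum fixed.

The interaction has the Dirichlet form

$$v(x,y)=\frac2{L+1}\sum_{j=1}^L\sin(k_jx)\sin(k_jy)\,\hat v(k_j),\qquad k_j=\frac{j\pi}{L+1},$$

where $\hat v(k)=\sum_z w(z)\cos kz$ and $w$ is a fixed real even function of finite range. When $L$ exceeds the range, $v(x,y)=w(x-y)-w(x+y)-w(2L+2-x-y)$. We use only the consequence

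$$\sum_{x,y\in\Lambda}|v(x,y)-w(x-y)|\le C_v,\qquad\text{uniformly in }L. \tag{1.1}$$

Let $E(A)$ denote the lowest eigenvalue of $A$, so that $E(H)=-\lim_{\beta\to\infty}\beta^{-1}\log\mathrm{Tr}\,e^{-\beta H}$. Following [1, §3.2.1], we subtract the energy of the free gas and set

$$f_\Lambda=\frac{E(H)-E(H_0)}{L},\qquad f_\infty=\lim_{L\to\infty}f_\Lambda .$$

Without the subtraction, the free surface energy would exclude any finite size bound proportional to $|\lambda|$.

**Theorem 1.1.** *Let $\nu=\nu(\lambda)$ be the bulk counterterm of Theorem 2.1, and let*

$$\pi(x,y)=\delta_{x,y}/x .$$

*There are positive constants $\lambda_0,L_0,C$, depending only on $w$ and $\kappa$, such that the following holds for real $|\lambda|\le\lambda_0$ and $L\ge L_0$.*

*(i) $\sup_x\sum_y|\pi(x,y)|=1$, and $\sum_y|\pi(x,y)|\le 2(1+x)^{-\theta}$ for every $\theta\in(0,1)$.*

*(ii) There is a strength $\varpi=\varpi(\lambda)$, depending also on $L$, with $|\varpi|\le C|\lambda|$, for which*

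$$f_\Lambda=\sum_{n\ge1}a_n\lambda^n,\qquad |a_n|\le C(2\lambda_0)^{-n}.$$

*The coefficients $a_n$ do not depend on $\Lambda$.*

*(iii) For this $\varpi$, and for any other with $|\varpi|\le C|\lambda|$, there is $C_\theta$ independent of $\lambda$ and $L$ such that*

$$|f_\Lambda-f_\infty|\le|\lambda|\,\frac{C_\theta}{L^\theta}\qquad\text{for every }\theta\in(0,1).$$

**Remark 1.2.** This is Theorem 1.1 of [1], with an explicit defect. There too, the counterterms are functions of $\lambda$, and the expansion in $\lambda$ and $\varpi$ converges for the tuned defect. The conclusion is described in [1, §4.1] as analyticity in $\lambda$, which is what (ii) states. Remark 3.6 identifies our series with the perturbative expansion in $\lambda$ and $\varpi$.

### 1.3 The outline of the proof

**The main idea.** Cutting a chain in two amounts to two rank-one perturbations of the one-particle Hamiltonian. We show that the interaction changes the energy cost of each by $O(|\lambda|\log L)$. Repeated doubling of the chain then gives (iii).

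**Tuning the counterterm.** The defect shifts the total energy by an amount of order $\varpi\log L$. A strength $\varpi=O(\lambda)$ can therefore cancel the whole boundary correction. We fix it by the single renormalization condition $f_\Lambda=f_\infty$, and the convergent expansion of $f_\infty$ becomes that of $f_\Lambda$.

Section 2 states the bulk result. Section 3 contains the proof, and two short one-particle lemmata are proved in the appendices.

## 2. Interacting fermions on the line

Consider the Hamiltonian $H_0+\lambda V-\nu N_0$ on a ring, with periodic hopping and interaction $w(x-y)$. Let $e(\lambda,\mu+\nu)$ be its specific ground state energy in the thermodynamic limit. The following is the only result we take from the RG literature.

**Theorem 2.1** ([4, 5, 6]; see [10]). *There are $r,M>0$, depending on $w$ and $\kappa$, with the following property. For each $\mu\in[\kappa,2-\kappa]$ there is a function $\nu(\lambda)$, analytic for $|\lambda|<r$ and real for real $\lambda$, such that $|\nu(\lambda)|\le M|\lambda|$ and*

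$$e\big(\lambda,\mu+\nu(\lambda)\big)-e(0,\mu)=\sum_{n\ge1}a_n\lambda^n,\qquad |a_n|\le Mr^{-n},$$

*for real $|\lambda|<r$.*

This theorem involves no boundary. It is the known theory reviewed in Chapter 2 of [1] and taken as an input in §3.4 there. Any proof of Theorem 1.1 must contain it or cite it, since uniform expansions for $f_\Lambda$ give one for $f_\infty$.

We check that the left side equals $f_\infty$. By (1.1), cutting a bond or closing a segment into a ring changes $H_0+\lambda V-\nu N_0$ by an operator bounded uniformly in $L$. Hence its ground state energy is subadditive up to a constant, its density converges by Fekete's lemma, and the limit is the same for segments and rings. The defect does not affect the limit, because

$$\|\mathcal N\|\le1+\log L. \tag{2.1}$$

The order of the limits in $\beta$ and $L$ is immaterial, because the specific free energy is within $\beta^{-1}\log2$ of $E(H)/L$. Thus

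$$f_\infty=e(\lambda,\mu+\nu)-e(0,\mu). \tag{2.2}$$

**Remark 2.2.** If $\mu_0$ is prescribed instead of $\mu$, one solves $\mu_0=\mu+\nu$ for $\mu$. This step belongs to the bulk theory; see [7], and [3] for the spinning case. The estimates of Section 3 are uniform in $\mu$ and allow any $|\nu|\le M|\lambda|$, including $\nu=0$, so they apply at every prescribed $\mu_0$.

## 3. Interacting fermions on the half-line

### 3.1 Definitions

Until Section 3.6, $\nu$ is any real number with $|\nu|\le M|\lambda|$. We put $W=\lambda V-\nu N_0$ and assume $\lambda\ne0$, the other case being trivial. Constants depend only on $w,\kappa,M$.

For a real vector $f$, let $\psi^\pm(f)=\sum_xf(x)\psi^\pm_x$. Then $\|\psi^\pm(f)\|=\|f\|$, the Euclidean norm. For real symmetric $h$,

$$[Q(h),\psi^\pm(f)]=\pm\psi^\pm(hf). \tag{3.1}$$

We use the Hellmann–Feynman formula in the following form. For self-adjoint $A$ and $B$, the function $t\mapsto E(A+tB)$ is concave and Lipschitz. Wherever it is differentiable, its derivative is the expectation of $B$ in *any* ground state of $A+tB$. This is immediate from the variational principle.

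### 3.2 Properties of the interaction

**Lemma 3.1.** *There is a constant $C_1>0$ such that, with $\varepsilon=C_1|\lambda|$,*

$$\|[W,\psi^\pm(f)]\|\le\varepsilon\|f\|\qquad\text{for all }L\text{ and }f. \tag{3.2}$$

*Proof.* By taking adjoints, it suffices to treat $\psi^-$. The term $\nu N_0$ contributes $|\nu|\|f\|$. By (1.1), replacing $v(x,y)$ with $w(x-y)$ changes $[V,\psi^-(f)]$ by at most $2C_v\|f\|$. After this replacement,

$$[V,\psi^-(f)]=-w(0)\psi^-(f)-2\sum_{z\ne0}w(z)B_z,\qquad B_z=\sum_xf(x)\,n_{x+z}\psi^-_x,$$

with $n_y=0$ for $y\notin\Lambda$.

The operator $n_{x+z}\psi^-_x$ is odd, has norm at most one, and is supported on $\{x,x+z\}$. It therefore anticommutes with $(n_{y+z}\psi^-_y)^*$ unless $y-x\in\{0,\pm z\}$. Hence

$$\|B_z\|^2\le\|B_z^*B_z+B_zB_z^*\|\le2\sum_{y-x\in\{0,\pm z\}}|f(x)||f(y)|\le6\|f\|^2 .$$

Summing over $z$ gives (3.2). ∎

### 3.3 Rank-one perturbations

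Let $h$ be a real symmetric matrix and $\phi$ a real unit vector. Put $h_t=h+t|\phi\rangle\langle\phi|$ for $t\in I=[t_0,t_1]$.

**Lemma 3.2 (Spectral averaging).** *For every $s>0$,*

$$\int_I\|e^{-s|h_t|}\phi\|^2\,dt\le\frac1s .$$

The proof is in Appendix A. We now define the interaction energy

$$\Delta(h)=E\big(Q(h)+W\big)-E\big(Q(h)\big).$$

**Proposition 3.3.** *Let $|I|\le1$ and $0<g\le1$. Suppose that, for every $t\in I$, the vector $\phi$ lies in an invariant subspace of $h_t$ on which distinct eigenvalues differ by at least $g$. Then*

$$|\Delta(h_{t_1})-\Delta(h_{t_0})|\le4\varepsilon\,\big(5+\log(1/g)\big).$$

*Proof.* Fix a $t$ at which both energies in $\Delta(h_t)$ are differentiable. Let $\Psi$ be a normalized ground state of $K=Q(h_t)+W$, with expectation $\langle\cdot\rangle$. Write $\phi=a+b$, where

$$a=\mathbf 1(h_t\ge0)\phi,\qquad b=\mathbf 1(h_t<0)\phi .$$

For $s\ge0$ set

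$$a_s=e^{-sh_t}a,\qquad b_s=e^{sh_t}b,\qquad m_s^2=\|a_s\|^2+\|b_s\|^2=\|e^{-s|h_t|}\phi\|^2 .$$

The derivative of $E(Q(h_t)+W)$ is $\|\psi^-(\phi)\Psi\|^2$. Filling the negative levels gives a ground state of $Q(h_t)$, so the derivative of $E(Q(h_t))$ is $\|b\|^2$. Since $\|b\|^2=\|\psi^-(b)\Psi\|^2+\|\psi^+(b)\Psi\|^2$, we find

$$\frac d{dt}\Delta(h_t)=\|\psi^-(a)\Psi\|^2-\|\psi^+(b)\Psi\|^2+2\,\mathrm{Re}\,\langle\psi^+(a)\psi^-(b)\rangle. \tag{3.3}$$

**Diagonal terms.** Let $S=K-E(K)$, so that $S\ge0$ and $S\Psi=0$. By (3.1),

$$\frac d{ds}\,e^{-sS}\psi^-(a_s)\Psi=-e^{-sS}[W,\psi^-(a_s)]\Psi .$$

The same identity holds with $\psi^+(b_s)$ in place of $\psi^-(a_s)$. We integrate over $0\le s\le1/\varepsilon$, using (3.2) and the fact that $m_s$ is non-increasing. This bounds both $\|\psi^-(a)\Psi\|$ and $\|\psi^+(b)\Psi\|$ by

$$m_{1/\varepsilon}+\varepsilon\int_0^{1/\varepsilon}m_s\,ds\ \le\ 2\varepsilon\int_0^{1/\varepsilon}m_s\,ds=:R(t).$$

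By Minkowski's inequality and Lemma 3.2,

$$\Big(\int_IR(t)^2dt\Big)^{1/2}\le2\varepsilon\int_0^{1/\varepsilon}\frac{ds}{\sqrt s}=4\sqrt\varepsilon .$$

The difference of the two squares in (3.3) thus contributes at most $16\varepsilon$ to the integral over $I$.

**Off-diagonal term.** Let $X_s=\psi^+(a_s)\psi^-(b_s)$. By (3.1), $[Q(h_t),X_s]=-dX_s/ds$. Since $\langle[K,X_s]\rangle=0$, we obtain

$$\Big|\frac d{ds}\langle X_s\rangle\Big|=|\langle[W,X_s]\rangle|\le2\varepsilon\|a_s\|\|b_s\| .$$

Every eigenvalue occurring in $a$ exceeds every eigenvalue occurring in $b$ by at least $g$. Therefore

$$2\|a_s\|\|b_s\|\le\min\{m_s^2,\,e^{-gs}\}.$$

In particular $X_s\to0$ as $s\to\infty$, and

$$2|\langle X_0\rangle|\le2\varepsilon\int_0^\infty\min\{m_s^2,\,e^{-gs}\}\,ds .$$

We integrate over $t$, using Lemma 3.2 and $|I|\le1$, and split the $s$ integral at $1$ and at $g^{-2}$:

$$\int_I2|\langle X_0\rangle|\,dt\le2\varepsilon\int_0^\infty\min\{s^{-1},e^{-gs}\}\,ds\le2\varepsilon\big(1+2\log(1/g)+g^{-1}e^{-1/g}\big).$$

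This is at most $4\varepsilon(1+\log(1/g))$. Adding $16\varepsilon$ completes the proof. ∎

### 3.4 Boundary corrections

We write $f_\Lambda(\varpi)$ to display the dependence on the defect.

**Proposition 3.4.** *For all real $\lambda$, all $\varpi$ and all $L\ge1$,*

$$|f_\Lambda(\varpi)-f_\infty|\le C_2\,(|\lambda|+|\varpi|)\,\frac{\log(2L)}L .$$

*Proof.* By (2.1) it suffices to take $\varpi=0$. Let $\Delta_L=Lf_\Lambda(0)$. We compare $\Delta_{2L}$ with $2\Delta_L$.

**Cutting the chain.** On $2L$ sites, let $h=(D_L\oplus D_L)-\mu$ and $\phi_\pm=(\delta_L\pm\delta_{L+1})/\sqrt2$. Consider

$$h(t,t')=h+t\,|\phi_+\rangle\langle\phi_+|+t'\,|\phi_-\rangle\langle\phi_-| .$$

Then $h(0,0)=h$ and $h(-\frac12,\frac12)=D_{2L}-\mu$.

These matrices commute with the reflection $x\mapsto2L+1-x$, under which $\phi_+$ is even and $\phi_-$ is odd. Put $J_t=D_L+t|\delta_L\rangle\langle\delta_L|$. The restrictions of $h(t,t')$ to the even and odd vectors are unitarily equivalent to $J_t-\mu$ and $J_{t'}-\mu$ respectively. By Appendix B, for $|t|\le\frac12$ the eigenvalues of $J_t$ differ by at least $g=(2L+1)^{-2}$.

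We apply Proposition 3.3 twice, first moving $t$ from $0$ to $-\frac12$ and then $t'$ from $0$ to $\frac12$. This gives

$$|\Delta_{2L}-\Delta(h)|\le C|\lambda|\log(2L).$$

By (1.1) and the finite range of $w$, the operator $W$ on $2L$ sites is within $C|\lambda|$ in norm of the sum of the operators $W$ of the two halves. The ground state energies of two decoupled halves add, so $|\Delta(h)-2\Delta_L|\le C|\lambda|$. Hence

$$|\Delta_{2L}-2\Delta_L|\le C'|\lambda|\log(2L).$$

**Summing over doublings.** Since $\Delta_L/L\to f_\infty$,

$$\Big|\frac{\Delta_L}L-f_\infty\Big|\le\sum_{j\ge1}\frac{|\Delta_{2^jL}-2\Delta_{2^{j-1}L}|}{2^jL}\le C'|\lambda|\sum_{j\ge1}\frac{\log(2^jL)}{2^jL}\le C_2|\lambda|\frac{\log(2L)}L .$$

∎

### 3.5 Fixing the counterterm

Choose an integer $L_0$ with $1-\cos\frac{\pi}{L_0+1}\le\kappa/2$.

**Proposition 3.5.** *There are $\lambda_1,C_3>0$ such that, for $|\lambda|\le\lambda_1$ and $L\ge L_0$, the equation*

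$$f_\Lambda(\varpi)=f_\infty \tag{3.4}$$

*has exactly one solution in $[-\kappa/8,\kappa/8]$. It satisfies $|\varpi|\le C_3|\lambda|$.*

*Proof.* Assume $\varepsilon\le\kappa/8$ and $|\varpi|\le\kappa/8$, and let $\Psi$ be a normalized ground state of $H$, with expectation $\langle\cdot\rangle$. By Lemma 3.1 and $\|\pi\|=1$,

$$\|[W+\varpi\mathcal N,\psi^+(f)]\|\le\tfrac\kappa4\|f\| .$$

**A lower bound on the density.** Let $B\subset\Lambda$ be a block of $L_0$ consecutive sites. Let $f$ be the normalized lowest eigenvector of $D_{L_0}$, placed on $B$ and extended by zero. With $h=D_L-\mu$, we have $\|h\|\le2$ and

$$\langle f,hf\rangle=1-\cos\frac\pi{L_0+1}-\mu\le-\frac\kappa2 .$$

Adding a particle in the state $f$ cannot lower the energy. By (3.1) and the anticommutation relations,

$$0\le\langle\psi^-(f)[H,\psi^+(f)]\rangle\le\langle f,hf\rangle-\mathrm{Re}\,\langle\psi^+(hf)\psi^-(f)\rangle+\frac\kappa4\le-\frac\kappa4+2\|\psi^-(f)\Psi\| .$$

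It follows that $\sum_{x\in B}\langle n_x\rangle\ge\|\psi^-(f)\Psi\|^2\ge\kappa^2/64$. Summing over consecutive blocks,

$$\langle\mathcal N\rangle\ge\frac{\kappa^2}{64}\sum_{j=1}^{\lfloor L/L_0\rfloor}\frac1{jL_0}\ge c\log(2L),\qquad c=c(\kappa)>0 .$$

**Solving the equation.** By the Hellmann–Feynman formula, $f_\Lambda(\varpi)$ is Lipschitz and increases with slope at least $c\log(2L)/L$ on $[-\kappa/8,\kappa/8]$. By Proposition 3.4,

$$|f_\Lambda(0)-f_\infty|\le C_2|\lambda|\log(2L)/L .$$

Take $C_3=C_2/c$, and choose $\lambda_1$ so that $\max\{C_1,C_3\}\lambda_1\le\kappa/8$. Then

$$f_\Lambda(-C_3|\lambda|)\le f_\infty\le f_\Lambda(C_3|\lambda|).$$

The intermediate value theorem gives a solution, and strict monotonicity gives uniqueness. ∎

### 3.6 Proof of the main theorem

Take $\nu=\nu(\lambda)$ from Theorem 2.1, $\lambda_0=\min\{\lambda_1,r/2\}$ and $C=\max\{C_3,M\}$.

Item (i) follows from $1/x\le2/(1+x)$.

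For (ii), let $\varpi(\lambda)$ be the solution of (3.4). By (2.2) and Theorem 2.1,

$$f_\Lambda=f_\infty=\sum_{n\ge1}a_n\lambda^n,\qquad |a_n|\le M(2\lambda_0)^{-n}.$$

Item (iii) follows from Proposition 3.4 and $\log(2L)\le2L^{1-\theta}/(1-\theta)$. ∎

**Remark 3.6.** The series in (ii) is the perturbation series of $H$. Indeed, suppose that $D_L-\mu$ has no zero mode, so that this series is defined. The ground state of $H_0$ is then simple, and $f_\Lambda$ has a Rayleigh–Schrödinger expansion in $\lambda$ and $\varpi$ near the origin. Since $\partial_\varpi f_\Lambda>0$, the implicit function theorem makes $\varpi(\lambda)$ analytic near $0$. Inserting it in the double series gives $\sum_na_n\lambda^n$, because the defect cancels the boundary contributions order by order. Theorem 1.1 shows that this series converges to $f_\Lambda$ on an interval independent of $L$.

## 4. Conclusion

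### 4.1 Summary

The effect of the boundary on the energy is controlled by one commutator bound and spectral averaging. Proposition 3.4 needs no defect, no smallness of $\lambda$ and no RG input. It gives the rate $(\log L)^\alpha/L$ anticipated in [1, §4.1], with $\alpha=1$. The defect serves only to make the convergent expansion exact in finite volume.

### 4.2 Outlook

Our defect is fixed by a condition on the energy and differs from the one in [1]. The expansion is inherited from the bulk, so the argument produces no effective potentials on the segment. It does not address the Schwinger functions, or uniform analyticity of $f_\Lambda$ at $\varpi=0$. Neither is part of the main theorem of [1], and both appear to require a multiscale analysis near the boundary.

## Appendix A. Spectral averaging

*Proof of Lemma 3.2.* Let $G$ be a primitive of $e^{-2s|x|}$. Then

$$\frac d{dt}\mathrm{Tr}\,G(h_t)=\langle\phi,G'(h_t)\phi\rangle=\|e^{-s|h_t|}\phi\|^2 .$$

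Let $x_1(t)\le x_2(t)\le\cdots$ be the eigenvalues of $h_t$. The integral over $I$ equals

$$\sum_j\int_{x_j(t_0)}^{x_j(t_1)}e^{-2s|x|}\,dx .$$

Under a positive rank-one perturbation the eigenvalues interlace: $x_j(t_0)\le x_j(t_1)\le x_{j+1}(t_0)$. The intervals of integration therefore do not overlap, and the sum is at most $\int_{\mathbb R}e^{-2s|x|}dx=1/s$. ∎

## Appendix B. Spacing of the free levels

The matrix $D_{2L}$ has eigenvectors $\sin\frac{j\pi x}{2L+1}$ and eigenvalues

$$\tau_j=1-\cos\frac{j\pi}{2L+1},\qquad j=1,\dots,2L .$$

These vectors are even under the reflection for odd $j$, and odd for even $j$. Hence $J_{-1/2}$ has eigenvalues $\tau_1,\tau_3,\dots$, and $J_{1/2}$ has eigenvalues $\tau_2,\tau_4,\dots$.

By monotonicity in $t$, the $j$-th eigenvalue of $J_t$ lies in $[\tau_{2j-1},\tau_{2j}]$ for $|t|\le\frac12$. Consecutive eigenvalues of $J_t$ thus differ by at least

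$$\min_j(\tau_{j+1}-\tau_j)=\min_j\,2\sin\frac{(2j+1)\pi}{4L+2}\,\sin\frac\pi{4L+2}\ \ge\ 2\sin^2\frac\pi{4L+2}\ \ge\ \frac1{(2L+1)^2}.$$
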